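\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}

\title{Monochromatic unit rhombuses by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moore and Sagdeev showed with the help of a SAT solver that every 2-coloring of the plane has a monochromatic rhombus whose sides have length 1 and whose diagonals do not. We give a short proof that needs no computer.
\end{abstract}

\section{Introduction}

Euclidean Ramsey theory, which goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus~\cite{EGMRSS}, asks which patterns must appear in a single color when space is colored. Axenovich, Liu, and Sagdeev~\cite{ALS} considered flexible patterns, in which one prescribes only which pairs of points are at distance 1. The shortest flexible cycle is the 4-cycle.

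Let $\CC_4$ be the family of vertex sets of non-degenerate rhombuses in $\R^2$ with sides of length 1 and no diagonal of length 1. We write $\R^2\xrightarrow{r}\CC_4$ if every $r$-coloring of the plane, measurable or not, makes some member of $\CC_4$ monochromatic. Moore and Sagdeev~\cite{MS} settled a question from~\cite{ALS} as follows.

\begin{Theorem}\label{thm:main}
$\R^2\xrightarrow{2}\CC_4$.
\end{Theorem}

Their proof, the only one we know of, runs a SAT solver on two configurations of 154 and 46 points, glues copies of these together, and passes to a large Cartesian power. We instead study the average correlation between the colors of two points at distance $r$. The coloring is examined only on single rhombuses and on one 6-point prism.

Such correlations were used for measurable 2-colorings by Shkredov~\cite{Shk}, and invariant means are a familiar way of defining them for arbitrary colorings; see, e.g.,~\cite{GS}. The main issue is whether they depend continuously on $r>0$, which is the content of Lemma~\ref{lem:continuity}. For measurable functions this lemma is due to Crum~\cite{Crum}. Its counterpart without measurability, for points with algebraic coordinates, is the rigidity theorem in OpenAI's work on the chromatic number of the plane~\cite{OAI}, proved there by transfinite induction along a Furstenberg--Zimmer tower. We do not assume either result. Our proof shares its opening with~\cite{OAI}: Step~1 and the linear case of Step~2 below are versions of two preliminary lemmas in Section~2 of that paper. The new ingredient is Step~3, where Chebyshev polynomials allow us to finish with the Cauchy--Schwarz inequality alone.

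\section{Proof of Theorem~\ref{thm:main}}

Informally, if $K(r)$ denotes the correlation at distance $r$ in a coloring with no monochromatic member of $\CC_4$, then
\begin{enumerate}
    \item for $r>0$, the function $K$ is a mixture of Bessel functions (Lemma~\ref{lem:continuity});
    \item very thin rhombuses force this mixture to be zero (by Lemma~\ref{lem:bessel});
    \item zero correlation is impossible on the three rhombuses of a prism.
\end{enumerate}

We identify $\R^2$ with $\mathbb C$. An even function $F\colon\R^2\to\R$ is \emph{positive definite} if $\sum_{j,k}\lambda_j\lambda_kF(z_j-z_k)\ge0$ for all finite sequences of points $z_j$ and reals $\lambda_j$. We use two textbook facts; see~\cite[Appendices~G and~D]{BHV}.
\begin{itemize}
    \item Every solvable group $G$ has an \emph{invariant mean}. This is a linear functional $\E_g$, defined on all bounded functions $F\colon G\to\R$, such that $\inf F\le\E_gF(g)\le\sup F$ and $\E_gF(gh)=\E_gF(g)$ for all $h\in G$.
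    \item (Bochner's theorem.) Every continuous positive definite $F\colon\R^2\to\R$ has the form $F(z)=\int\cos(\xi\cdot z)\,d\nu(\xi)$ for a finite positive measure $\nu$ on $\R^2$.
\end{itemize}
The average of $\cos(\xi\cdot z)$ over the circle $|z|=r$ is $J(r|\xi|)$, where
\[
    J(t)=\frac2\pi\int_0^{\pi/2}\cos(t\sin\theta)\,d\theta
\]
is the Bessel function of order zero.

\begin{Lemma}\label{lem:continuity}
Let $K\colon[0,\infty)\to\R$ be any function such that $K(0)=1$ and $z\mapsto K(|z|)$ is positive definite on $\R^2$. Then there is a positive measure $\mu$ on $[0,\infty)$, of mass at most 1, such that
\[
    K(r)=\int J(rt)\,d\mu(t)\qquad\text{for all } r>0.
\]
\end{Lemma}

\begin{proof}
By positive definiteness, there is a real Hilbert space $H$ densely spanned by unit vectors $v_z$, $z\in\R^2$, with $\langle v_z,v_{z'}\rangle=K(|z-z'|)$. Each isometry $g$ of the plane acts on $H$ as the orthogonal operator $v_z\mapsto v_{gz}$. Let $T_z$ be the operator given by translation by $z$.

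For a linear subspace $L\subseteq\R^2$, let $H_L$ consist of those $y\in H$ for which $\|T_zy-y\|\to0$ as $z\to0$ within $L$. This is a closed, translation-invariant subspace of $H$, and a rotation $R$ about the origin maps it onto $H_{RL}$. Write $v_0=u+w$ with $u\in H_{\R^2}$ and $w\perp H_{\R^2}$. Then
\[
    K(|z|)=\langle T_zu,u\rangle+\langle T_zw,w\rangle .
\]
Rotations about the origin fix $v_0$, hence also $u$ and $w$, so both terms depend only on $|z|$. The first is continuous and positive definite. Applying Bochner's theorem and averaging over $|z|=r$ puts it in the required form, with $\mu$ of mass $\|u\|^2\le1$.

It remains to show that the even function $\varphi(r)=\langle T_rw,w\rangle$, $r\in\R$, vanishes for $r\ne0$. Since $\|w\|\le1$, we have $|\varphi|\le1$. Moreover, the Cauchy--Schwarz inequality for $w$ and $\frac1n\sum_jT_{z_j}w$ gives
\begin{equation}\label{eq:cs}
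    \Big(\frac1n\sum_{j=1}^n\varphi(|z_j|)\Big)^2\le\frac1{n^2}\sum_{j,k=1}^n\varphi(|z_j-z_k|)
    \qquad\text{for all } z_1,\dots,z_n\in\R^2.
\end{equation}

\medskip\noindent
\emph{Step 1: $w\perp H_L$ for every line $L$ through the origin.}
The orthogonal projection $P_L$ onto $H_L$ commutes with translations, so it maps each $H_{L'}$ into itself. For distinct lines $L,L'$ we have $H_L\cap H_{L'}=H_{\R^2}$, because a short translation is a sum of short translations along $L$ and $L'$. Hence $P_LP_{L'}w\in H_{\R^2}$, and
\[
    \langle P_Lw,P_{L'}w\rangle=\langle w,P_LP_{L'}w\rangle=0.
\]
Bessel's inequality now gives $\sum_L\|P_Lw\|^2\le1$. By rotational symmetry the infinitely many terms are equal, so they are all zero.

\medskip
For the next step, let $\E_x$ be an invariant mean on $\R/\Z$, viewed as an average over $x\in[0,1)$. By invariance and monotonicity, the indicator of a subinterval has mean equal to its length. Since $x+h$ equals $(x+h)\bmod1$ for all $x\in[0,1)$ outside an interval of length at most $|h|$, we obtain
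\begin{equation}\label{eq:shift}
    |\E_xF(x+h)-\E_xF(x)|\le2|h|\qquad\text{for all } F\colon\R\to[-1,1] \text{ and } h\in\R.
\end{equation}

\medskip\noindent
\emph{Step 2: $\E_x\varphi(p(x))=0$ for every non-constant real polynomial $p$.}
First let $p(x)=\alpha x+\beta$ with $\alpha\neq0$. Define $\bar w\in H$ by requiring $\langle\bar w,y\rangle=\E_x\langle T_{p(x)}w,y\rangle$ for all $y\in H$. Applying~\eqref{eq:shift} for each unit vector $y$ gives $\|T_{\alpha h}\bar w-\bar w\|\le2|h|$. Thus $\bar w\in H_L$, where $L$ is the real axis, and $\E_x\varphi(p(x))=\langle\bar w,w\rangle=0$ by Step~1.

For $\deg p\ge2$ we use induction and van der Corput's differencing trick. Put $h_j=j/n^2$ and $S(x)=\frac1n\sum_{j=1}^n\varphi(p(x+h_j))$. By~\eqref{eq:cs},
\[
    \big(\E_xS(x)\big)^2\le\E_x\big[S(x)^2\big]\le\frac1{n^2}\sum_{j,k=1}^n\E_x\varphi\big(p(x+h_j)-p(x+h_k)\big)\le\frac1n,
\]
since for $j\ne k$ the difference has degree exactly $\deg p-1$ and its term vanishes. By~\eqref{eq:shift}, $\E_xS(x)$ is within $2/n$ of $\E_x\varphi(p(x))$. Letting $n\to\infty$ completes the step.

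\medskip\noindent
\emph{Step 3: $\varphi(r)=0$ for $r\ne0$.}
Taking $z_j=re^{2ij\theta}$ in~\eqref{eq:cs} shows that, for all real $r$ and $\theta$,
\[
    \varphi(r)^2\le\frac1{n^2}\sum_{j,k=1}^n\varphi\big(2r\sin((j-k)\theta)\big).
\]
Square this, bound the square of the average by the average of the squares, and apply the same inequality to each of those squares. The result is
\begin{equation}\label{eq:fourth}
    \varphi(r)^4\le\frac1{n^4}\sum_{j,k,l,m=1}^n\varphi\big(4r\sin((j-k)\theta)\sin((l-m)\theta)\big).
\end{equation}
For nonzero integers $A$ and $B$, the product
\[
    2\sin(A\theta)\sin(B\theta)=\cos((A-B)\theta)-\cos((A+B)\theta)
\]
is a non-constant polynomial in $\cos\theta$, being the difference of Chebyshev polynomials of distinct degrees $|A-B|$ and $|A+B|$. Now fix $r\ne0$, put $\theta=\arccos x$ in~\eqref{eq:fourth}, and apply $\E_x$. By Step~2, all terms with $j\ne k$ and $l\ne m$ vanish. At most $2n^3$ terms remain, so $\varphi(r)^4\le2/n$ for every $n$.
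\end{proof}

The next inequality was verified by Shkredov~\cite{Shk} using Maple. Here is a direct argument.

\begin{Lemma}\label{lem:bessel}
For every $t\ge0$, we have $1+2J(t)+J(2t)>0$.
\end{Lemma}

\begin{proof}
The case $t=0$ is clear. Since $1+2\cos y+\cos2y=2(\cos y+\frac12)^2-\frac12$, we need the first integral below to exceed $\pi/8$. Inserting a factor $\cos\theta\le1$ and substituting $y=t\sin\theta$ gives
\[
    \int_0^{\pi/2}\Big(\cos(t\sin\theta)+\frac12\Big)^2d\theta
    \ge\frac1t\int_0^t\Big(\cos y+\frac12\Big)^2dy
    =\frac34+\frac{\sin t}{t}\Big(1+\frac{\cos t}2\Big).
\]
The last term is non-negative for $t\le\pi$, at least $-\frac1t$ for $\pi\le t\le\frac{3\pi}2$, and at least $-\frac3{2t}$ for $t\ge\frac{3\pi}2$. So it is always at least $-\frac1\pi$, and $\frac34-\frac1\pi>\frac5{12}>\frac\pi8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f\colon\R^2\to\{-1,1\}$ is not constant on any member of $\CC_4$. The group of orientation-preserving isometries of the plane is solvable, so it has an invariant mean $\E_g$. It acts transitively on ordered pairs of points at a given distance, so we may define
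\[
    K(|z-z'|)=\E_g\big[f(gz)f(gz')\big].
\]
We have $K(0)=1$ and $\sum_{j,k}\lambda_j\lambda_kK(|z_j-z_k|)=\E_g\big[(\sum_j\lambda_jf(gz_j))^2\big]\ge0$. Let $\mu$ be the measure provided by Lemma~\ref{lem:continuity}.

Fix a rhombus in $\CC_4$, and let $a,b,c,d$ be the colors, in cyclic order, of its image under $g$. They are never all equal, so
\begin{align}
    (a+c)(b+d)+2ac+2bd&\le0,\label{eq:ineq}\\
    (1+ab)(1+bc)(1+cd)&=0.\label{eq:ident}
\end{align}
To check~\eqref{eq:ineq}, note that if $a=c$ and $b=d$, then $a=-b$ and the left side is $0$. Otherwise the first product vanishes and $ac+bd\le0$.

For $0<s<1$, the rhombus with diagonals $s$ and $\sqrt{4-s^2}$ belongs to $\CC_4$. Averaging~\eqref{eq:ineq} over $g$ for this rhombus yields
\[
    K(s)+2K(1)+K\big(\sqrt{4-s^2}\big)\le0.
\]
As $s\to0$, dominated convergence gives $\int\big(1+2J(t)+J(2t)\big)\,d\mu(t)\le0$. By Lemma~\ref{lem:bessel} this forces $\mu=0$, so $K(r)=0$ for all $r>0$.

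The left side of~\eqref{eq:ident} is $1+abcd$ plus the six pairwise products of $a,b,c,d$, and these six now have mean zero. Hence $\E_g[abcd]=-1$ for every rhombus in $\CC_4$.

Finally, take the unit triangle $z_1=0$, $z_2=1$, $z_3=e^{i\pi/3}$ together with its translate by $i$. For $j\ne k$, the points $z_j,z_k,z_k+i,z_j+i$ form a unit rhombus with an angle of $90^\circ$ or $30^\circ$, which is a member of $\CC_4$. So the signs $\varepsilon_j=f(gz_j)f(g(z_j+i))$ satisfy $\E_g[\varepsilon_j\varepsilon_k]=-1$ for $j\ne k$. Then
\[
    0\le\E_g\big[(\varepsilon_1+\varepsilon_2+\varepsilon_3)^2\big]=3-6,
\]
a contradiction.
\end{proof}

\section{Conclusions}

The two lemmas also recover the theorem of Currier, Moore, and Yip~\cite{CMY} that every 2-coloring of the plane has three collinear points of one color with consecutive distances 1. Indeed, three signs that are not all equal satisfy $1+ab+bc+ac=0$, so a counterexample would have $1+2K(1)+K(2)=0$. This is impossible, because $2J(t)+J(2t)>-1$ and $\mu$ has mass at most 1.

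Unlike the proof in~\cite{MS}, ours is not constructive, as invariant means rely on the axiom of choice. By compactness, some finite set already forces a monochromatic member of $\CC_4$, but we obtain no bound on its size. Our encoding by signs is also specific to two colors, and it does not answer the following question from~\cite{MS}.

\begin{Problem}
Can the plane be 3-colored so that no member of $\CC_4$ is monochromatic?
\end{Problem}

\begin{thebibliography}{9}

\bibitem{ALS}
M.~Axenovich, D.~Liu, and A.~Sagdeev.
Ramsey problems for graphs in Euclidean spaces and Cartesian powers.
arXiv:2512.15516, 2025.

\bibitem{BHV}
B.~Bekka, P.~de~la Harpe, and A.~Valette.
\emph{Kazhdan's Property (T)}.
Cambridge University Press, 2008.

\bibitem{Crum}
M.~M. Crum.
On positive-definite functions.
\emph{Proc. London Math. Soc. (3)}, 6:548--560, 1956.

\bibitem{CMY}
G.~Currier, K.~Moore, and C.~H. Yip.
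Any two-coloring of the plane contains monochromatic 3-term arithmetic progressions.
\emph{Combinatorica}, 44:1367--1380, 2024.

\bibitem{EGMRSS}
P.~Erd\H{o}s, R.~L. Graham, P.~Montgomery, B.~L. Rothschild, J.~Spencer, and E.~G. Straus.
Euclidean Ramsey theorems.~I.
\emph{J. Combin. Theory Ser. A}, 14:341--363, 1973.

\bibitem{GS}
H.~Gwyn and J.~Stavrianos.
A finite graph approach to the probabilistic Hadwiger--Nelson problem.
Preprint, 2020.

\bibitem{MS}
K.~Moore and A.~Sagdeev.
Any 2-coloring of the plane contains monochromatic unit rhombuses.
arXiv:2604.15466, 2026.

\bibitem{OAI}
OpenAI.
The Euclidean plane is not five-colorable.
Preprint, September 23, 2026. \url{https://github.com/openai/math}.

\bibitem{Shk}
I.~D. Shkredov.
On some problems of Euclidean Ramsey theory.
arXiv:1507.02727, 2015.

\end{thebibliography}

\end{document}
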